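\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\si}{\sigma}
\newcommand{\dbar}{\bar\partial}
\newcommand{\hd}{H^0(X,E\otimes L^d)}
\newcommand{\rhdd}{\R H^0(X,E\otimes L^d)}
\newcommand{\rc}{\R C_\si}
\newcommand{\up}{{(U,P)}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Crit}{\operatorname{Crit}}

\newtheorem{Theorem}{Theorem}[subsection]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}

\title{A short proof of the Gayet--Welschinger estimates\\ for random real algebraic submanifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

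\begin{document}
\maketitle

\begin{abstract}
Let $X$ be a smooth real projective manifold of dimension $n$, carrying a positive real line bundle $L$ and a real holomorphic vector bundle $E$ of rank $k\leq n$. Gayet and Welschinger bounded from above the mean Betti numbers of the real zero set of a random section of $E\otimes L^d$, and from below the mean number of copies of a given submanifold of $\R^n$ that it contains. Both bounds are explicit multiples of $\sqrt d^n$. We give a short proof of the two theorems, with the same upper constant and a better lower one. The upper constant comes from Lagrange multipliers and the Cauchy--Binet formula, the lower one from a translation of the Gaussian measure. No expansion of peak sections or of the Bergman kernel is needed, and no integration over a Grassmannian.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $X$ be an $n$-dimensional smooth complex projective manifold with a real structure $c_X$, whose real locus $\R X$ is not empty. Let $(L,h_L)$ and $(E,h_E)$ be real holomorphic Hermitian bundles over $X$, of ranks $1$ and $k$, where $1\leq k\leq n$. The curvature of $L$ is the form $\omega=\frac1{2i\pi}\partial\dbar\log h_L(e_L,e_L)$, where $e_L$ is any local holomorphic frame, and we suppose that it is positive. Lengths and volumes on $\R X$ refer to the K\"ahler metric $\omega(\cdot,i\cdot)$.

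Fix any volume form $dx$ on $X$, and put $\|\si\|^2=\int_X|\si|^2_{h_E\otimes h_L^d}\,dx$ for a section $\si$ of $E\otimes L^d$. We draw $\si$ from the space $\rhdd$ of real holomorphic sections according to the probability measure $\mu_\R$ with density proportional to $e^{-\|\si\|^2}$, and we write $\E$ for the expectation. For large $d$, Bertini's theorem shows that almost every $\si$ vanishes transversally. Its real zero set $\rc$ is then a closed submanifold of codimension $k$ of $\R X$.

Gayet and Welschinger \cite{GW} obtained two estimates on the average topology of $\rc$, Theorems \ref{upper} and \ref{lower} below. The purpose of this paper is to prove both in a simpler way.

\subsection{The upper estimate}

Give the space of real symmetric matrices of size $m$ the probability measure with density proportional to $e^{-\frac12\Tr S^2}$, that is, the Gaussian orthogonal ensemble (GOE). Put $D_i(S)=|\det S|$ if $S$ has exactly $i$ negative eigenvalues, and $D_i(S)=0$ otherwise. The function $D_i$ is continuous, and its mean is denoted by $e_\R(i,m-i)$. In size zero, $D_0=e_\R(0,0)=1$. With our normalization of $\omega$, the Fubini--Study volume of $\R P^k$ is $\Vol_{FS}(\R P^k)=\sqrt\pi/\Gamma(\frac{k+1}2)$.

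\begin{Theorem}[Theorem 1.1.1 of \cite{GW}]\label{upper}
For $0\leq i\leq n-k$, the Betti number $b_i=\dim H_i(\rc;\R)$ satisfies
$$\limsup_{d\to\infty}\frac{\E(b_i)}{\sqrt d^n}\leq\binom{n-1}{k-1}e_\R(i,n-k-i)\,\frac{\Vol(\R X)}{\Vol_{FS}(\R P^k)}.$$
If $k=n$, the upper limit is a limit and equality holds.
\end{Theorem}

\subsection{The lower estimate}

Let $\Sigma\subset\R^n$ be a closed submanifold of codimension $k$, possibly disconnected. Say that an open set $U'\subset\R X$ \emph{carries $\Sigma$} if it contains some $\Sigma'\subset\rc$ for which the pair $(U',\Sigma')$ is diffeomorphic to $(\R^n,\Sigma)$. Let $N_\Sigma(\si)$ be the largest size of a family of disjoint open sets carrying $\Sigma$.

\begin{Theorem}[Theorem 1.2.1 of \cite{GW}]\label{lower}
If the normal bundle of $\Sigma$ is trivial, then
$$\liminf_{d\to\infty}\frac{\E(N_\Sigma)}{\sqrt d^n}\geq c_\Sigma\Vol(\R X),$$
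where $c_\Sigma>0$ is the constant of \cite{GW}, recalled in (\ref{csigma}).
\end{Theorem}

\subsection{Earlier and related work}

For hypersurfaces, the two theorems go back to \cite{GWdet} and \cite{GWlow}. The latter adapts the barrier method of Nazarov and Sodin \cite{NS}. Letendre \cite{Let} later computed the mean volume and Euler characteristic of $\rc$ from the Kac--Rice formula and estimates of the Bergman kernel. Wigman \cite{Wig} studied the mean Betti numbers of nodal sets of Gaussian fields. Lerario and Stecconi \cite{LS} obtained the order $\sqrt d^n$ for general singular loci of Kostlan maps, without the above constants. The count of critical points in codimension $k$ was taken up again by Gayet \cite{Ga}, with complex submanifolds in view. His argument combines a generalized Kac--Rice formula of Stecconi, two Jacobians of maps to Grassmannians, and the scaling limit of the Bergman kernel.

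We keep the general plan of \cite{GW}. The upper estimate counts the critical points of a fixed Morse function on $\rc$. The lower one plants a polynomial in small disjoint balls by H\"ormander's estimate, and controls its perturbations by quantitative transversality and the mean value inequality. Three steps are done differently.

First, the peak sections with prescribed jets and their almost orthogonality (\S2.3 of \cite{GW}) are not used. The variance of a linear form is half its squared norm, so it suffices to know the limit of the unit ball of $\hd$ after rescaling. This is a variant of the extremal method of Berndtsson \cite{Bern} and Berman \cite{Berm} for Bergman kernels. The limit itself is well known, see \cite{BSZ}.

Second, and this is the main simplification, the Lagrange multiplier is kept as an unknown of the equations. In \S\S3.2--3.4 of \cite{GW}, the sections having a critical point at $x$ are fibred over the pairs formed by a tangent space and a multiplier. This requires two Jacobians, the volume of a Grassmannian, and the moment of order $n-k+2$ of a Gaussian determinant. Here there is one block triangular Jacobian, and $\binom{n-1}{k-1}$ appears as the number of maximal minors of a matrix. Multipliers have been used inside Kac--Rice formulas by Fyodorov \cite{Fy}, and by Kent-Dobias \cite{KD} for the mean Euler characteristic of random submanifolds of a sphere.

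Third, the probability that a ball carries $\Sigma$ is estimated by the classical inequality of Cameron--Martin and Borell \cite{Bo} for translates of symmetric sets. See Theorem 5.1 of \cite{holes} for a similar use of it as a barrier.

Section \ref{s2} contains the rescaling argument and the proof of Theorem \ref{lower}. Section \ref{s3} contains the proof of Theorem \ref{upper}. Apart from textbook facts, the only result used without proof is H\"ormander's estimate (\ref{horm}), on which \cite{GW} also relies.

\section{Lower estimates for the expected topology}\label{s2}

\subsection{Statement of the result}

We write $B(R)$ and $B_\C(R)$ for the open balls of radius $R$ about the origin of $\R^n$ and $\C^n$. Let $\mathcal F$ be the Bargmann--Fock space of entire maps $g:\C^n\to\C^k$ with
$$\|g\|_{\mathcal F}^2=\int_{\C^n}|g(z)|^2e^{-\pi|z|^2}dz<\infty.$$
The monomials $\sqrt{\pi^{|\alpha|}/\alpha!}\,z^\alpha$, placed in each of the $k$ components, form an orthonormal basis of $\mathcal F$. The following notions are those of \S2.2 of \cite{GW}.

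\begin{Definition}
A \emph{regular pair} $\up$ consists of a bounded open set $U\subset\R^n$ and a polynomial map $P:\R^n\to\R^k$ which vanishes transversally in $U$, along a compact set. It belongs to $\mathcal I_\Sigma$ if this compact set has a subset isotopic to $\Sigma$ in $\R^n$. The set $\mathcal T_\up$ consists of the pairs of positive numbers $(\delta,\epsilon)$ such that
\begin{enumerate}
\item $\inf_{U\setminus K}|P|>\delta$ for some compact set $K\subset U$,
\item $|(d_yP)^*w|\geq\epsilon|w|$ whenever $y\in U$, $|P(y)|<\delta$ and $w\in\R^k$.
\end{enumerate}
\end{Definition}

For a regular pair, let $R=R_\up=\max(1,\sup_U|y|)$ and
$$\rho_R=\inf_{s>0}\frac{(R+s)^{2n}}{s^{2n}}e^{\pi(R+s)^2},\qquad
\tau_\up=24k\rho_R\|P\|^2_{\mathcal F}\inf_{\mathcal T_\up}\Big(\frac1{\delta^2}+\frac{\pi n}{\epsilon^2}\Big).$$
The constant of Theorem \ref{lower} is
\begin{equation}\label{csigma}
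c_\Sigma=\sup_{\up\in\mathcal I_\Sigma}\frac{m_{\tau_\up}}{2^n\Vol B(R_\up)},\qquad
m_\tau=\sup_{a\geq\sqrt\tau}\Big(1-\frac\tau{a^2}\Big)\int_a^\infty\frac{e^{-t^2}}{\sqrt\pi}\,dt.
\end{equation}
Pairs with empty $\mathcal T_\up$ contribute zero and will be ignored. If the normal bundle of $\Sigma$ is trivial, then $c_\Sigma>0$ by Seifert's argument: take for $U$ a tubular neighbourhood $\Sigma\times D^k$, and for $P$ a polynomial map $C^1$-close to the projection onto the disc $D^k$.

\begin{Theorem}\label{lower2}
For every $\up\in\mathcal I_\Sigma$,
$$\liminf_{d\to\infty}\frac{\E(N_\Sigma)}{\sqrt d^n}\geq\frac{\frac12\exp(-\tau_\up/24)}{2^n\Vol B(R_\up)}\,\Vol(\R X).$$
\end{Theorem}

\begin{proof}[Proof of Theorem \ref{lower}]
We have $m_\tau\leq\frac1{\sqrt\pi}\int_0^\infty e^{-(\sqrt\tau+t)^2}dt\leq\frac12e^{-\tau}\leq\frac12e^{-\tau/24}$. It remains to take the supremum over $\mathcal I_\Sigma$ in Theorem \ref{lower2}.
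\end{proof}

\subsection{Rescaled sections}\label{resc}

Averaging the measure $dx$ under $c_X$ does not change the norm of a real section, so we assume that $dx$ is invariant. Conjugation of sections is then an antilinear isometry. Hence an orthonormal basis of $\rhdd$ is a unitary basis of $\hd$, and the orthogonal projection $\Pi$ onto $\hd$ preserves real sections.

We use the $L^2$-estimate of H\"ormander \cite{Ho} in the following form (see Th\'eor\`eme 4.1 of \cite{De} for vector bundles). \emph{There is a constant $C$ such that, for all large $d$ and all smooth sections $s$ of $E\otimes L^d$,}
\begin{equation}\label{horm}
\|s-\Pi s\|\leq C\|\dbar s\|.
\end{equation}
It applies because, for large $d$, the curvature of $E\otimes L^d\otimes K_X^{-1}$ is at least $\omega\otimes\mathrm{Id}$ in the sense of Nakano.

For $x\in\R X$, choose a real holomorphic chart $\psi_x:W_x\to B_\C(r_0)$ which is centred and isometric at $x$. Choose also a real holomorphic frame $(e_1,\dots,e_k)$ of $E$ orthonormal at $x$, and a real holomorphic frame $e_L$ of $L$. In the coordinate $w=\psi_x$, Taylor's formula gives
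$$\phi(w):=-\log h_L(e_L,e_L)=2\operatorname{Re}q(w)+\pi|w|^2+O(|w|^3),$$
with $q\in\R[w_1,\dots,w_n]$ of degree at most two. Multiplying $e_L$ by $\exp q$, we arrange that $q=0$. As $\R X$ is compact, these data can be obtained from finitely many charts and frames by transformations with bounded coefficients. So $r_0$ and all the bounds below can be taken independent of $x$. We take $r_0$ so small that $\phi(w)\geq|w|^2$.

Write $dx=v(w)dw$. To a section $\si$ we attach the map $f_\si:B_\C(r_0\sqrt d)\to\C^k$ defined by
$$\si\big(\psi_x^{-1}(z/\sqrt d)\big)=\sqrt{d^n/v(0)}\;\sum_{j=1}^kf^j_\si(z)\,e_j\otimes e_L^d.$$
If $h_E(w)$ is the matrix of the metric of $E$ in our frame, then
\begin{equation}\label{norm}
\int_{W_x}|\si|^2dx=\int_{B_\C(r_0\sqrt d)}f_\si^*\,G_d\,f_\si\,dz,\qquad
G_d(z)=\frac{(v\,e^{-d\phi}h_E)(z/\sqrt d)}{v(0)}.
\end{equation}
The weight $G_d$ tends to $e^{-\pi|z|^2}\mathrm{Id}$ locally uniformly, and $G_d\leq Ce^{-|z|^2}\mathrm{Id}$.

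In what follows, the centre $x$ may depend on $d$ in an arbitrary way. The limits we obtain are therefore uniform in $x\in\R X$.

\begin{Proposition}\label{balls}
\begin{enumerate}
\item On any compact subset of $\C^n$, the maps $f_\si$ with $\si\in\hd$, $\|\si\|\leq1$ and $d$ large are uniformly bounded. Any sequence of such maps with $d\to\infty$ has a subsequence which converges locally uniformly to an element of the unit ball of $\mathcal F$.
\item For every polynomial map $P:\C^n\to\C^k$, there are $\si_d\in\hd$, real if $P$ is real, such that $\|\si_d\|\to\|P\|_{\mathcal F}$ and $f_{\si_d}\to P$ locally uniformly.
\end{enumerate}
\end{Proposition}

\begin{proof}
By (\ref{norm}), the holomorphic maps in the first part are bounded in $L^2$ on every ball. The mean value inequality, Montel's theorem and Fatou's lemma give this part.

For the second part, let $\chi$ be a radial cut-off function with compact support in $B_\C(r_0)$, equal to $1$ on $B_\C(r_0/2)$. Let $s_d$ be the smooth section supported in $W_x$ with $f_{s_d}(z)=\chi(z/\sqrt d)P(z)$. By (\ref{norm}) and dominated convergence, $\|s_d\|\to\|P\|_{\mathcal F}$, while
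$$\|\dbar s_d\|^2\leq C\int_{|z|\geq r_0\sqrt d/2}|P(z)|^2e^{-|z|^2}dz\longrightarrow0.$$
By (\ref{horm}), the section $\si_d=\Pi s_d$ satisfies $\|\si_d-s_d\|\to0$. So $\|\si_d\|\to\|P\|_{\mathcal F}$, and the holomorphic map $f_{\si_d}-P$ tends to zero in $L^2$ on every ball, hence locally uniformly.
\end{proof}

\begin{Corollary}\label{var}
Let $\ell(g)$ be a finite linear combination of partial derivatives, of any orders $\geq0$, of the components of $g$ at a point of $\C^n$. Then
$$\lim_{d\to\infty}\E|\ell(f_\si)|^2=\tfrac12\|\ell\|^2_{\mathcal F^*}.$$
\end{Corollary}

\begin{proof}
The coordinates of $\si$ in an orthonormal basis of $\rhdd$ are independent and centred, of variance $\frac12$. As this basis is unitary in $\hd$,
$$\E|\ell(f_\si)|^2=\tfrac12\sup\big\{|\ell(f_s)|^2\ :\ s\in\hd,\ \|s\|\leq1\big\}.$$
By the first part of Proposition \ref{balls}, the upper limit of this supremum is at most $\|\ell\|^2_{\mathcal F^*}$. By the second part and the density of polynomials in $\mathcal F$, its lower limit is at least $\|\ell\|^2_{\mathcal F^*}$.
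\end{proof}

\subsection{Proof of Theorem \ref{lower2}}

Fix $\up\in\mathcal I_\Sigma$ and $(\delta,\epsilon)\in\mathcal T_\up$, and let $R=R_\up$, so that $U\subset B(R)$. For a holomorphic map $g$ with values in $\C^k$, put
$$\Phi_g=\frac{|g|^2}{\delta^2}+\frac1{\epsilon^2}\sum_{l=1}^n\Big|\frac{\partial g}{\partial z_l}\Big|^2,\qquad
\mathcal N(g)=\sup_{B(R)}\sqrt{\Phi_g}.$$
Then $\mathcal N$ is a seminorm. Put also $M=k\rho_R(\delta^{-2}+\pi n\epsilon^{-2})$.

\begin{Lemma}\label{C1}
$\limsup_{d\to\infty}\E\big(\mathcal N(f_\si)^2\big)\leq M/2$.
\end{Lemma}

\begin{proof}
Let $s>0$ and $r=R+s$. Since $\Phi_{f_\si}$ is subharmonic,
$$\E\big(\mathcal N(f_\si)^2\big)\leq\frac1{\Vol B_\C(s)}\int_{B_\C(r)}\E\big(\Phi_{f_\si}(z)\big)\,dz.$$
Apply Corollary \ref{var}, and compute the norms in the monomial basis of $\mathcal F$. As $\sum_\alpha\pi^{|\alpha|}|z^\alpha|^2/\alpha!=e^{\pi|z|^2}$ and $\sum_l\partial_{z_l}\partial_{\bar z_l}=\frac14\Delta$, we find
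$$\E\big(\Phi_{f_\si}(z)\big)\longrightarrow\frac k2\Big(\frac1{\delta^2}+\frac{\Delta}{4\epsilon^2}\Big)e^{\pi|z|^2}.$$
The convergence is bounded on $B_\C(r)$, by the first part of Proposition \ref{balls} and Cauchy's estimates. On this ball $e^{\pi|z|^2}\leq e^{\pi r^2}$, and by the divergence theorem the mean of $\frac14\Delta e^{\pi|z|^2}$ is $\frac14\cdot\frac{2n}r\cdot2\pi re^{\pi r^2}=\pi ne^{\pi r^2}$. The upper limit is thus at most $\frac k2(r/s)^{2n}e^{\pi r^2}(\delta^{-2}+\pi n\epsilon^{-2})$. Take the infimum over $s$.
\end{proof}

\begin{Proposition}\label{prob}
Let $B_{x,d}=\psi_x^{-1}(B(R/\sqrt d))\subset\R X$. Then
$$\liminf_{d\to\infty}\ \inf_{x\in\R X}\mu_\R\{B_{x,d}\text{ carries }\Sigma\}\geq\kappa:=\tfrac12\exp(-\tau_\up/24).$$
\end{Proposition}

\begin{proof}
Fix $t>t'>\sqrt M$. By Lemma \ref{C1} and Markov's inequality, the set $\mathcal A=\{\si:\mathcal N(f_\si)\leq t'\}$ has measure at least $\frac12$ for large $d$. Let $\si_d$ be the real sections that Proposition \ref{balls} attaches to $tP$. Since $\mathcal A=-\mathcal A$,
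\begin{equation}\label{shift}
\mu_\R(\si_d+\mathcal A)=e^{-\|\si_d\|^2}\int_{\mathcal A}\cosh\big(2\langle\si,\si_d\rangle\big)\,d\mu_\R(\si)\geq\tfrac12e^{-t^2\|P\|_{\mathcal F}^2}+o(1).
\end{equation}

For large $d$ and all $\si\in\si_d+\mathcal A$, the map $g=f_\si/t-P$ satisfies $\mathcal N(g)\leq t'/t+o(1)<1$. Hence $|g|<\delta$ and $\|dg\|<\epsilon$ on $U$. For $s\in[0,1]$, we have $|P(y)|<\delta$ at every zero $y\in U$ of $P+sg$. Such a zero therefore lies in the compact set $K$, and $(d_yP+s\,d_yg)^*$ is injective. So the zero sets of the maps $P+sg$ in $U$ form an isotopy of compact submanifolds, and $f_\si^{-1}(0)\cap U$ contains some $\Sigma'$ isotopic to $\Sigma$ in $\R^n$. A radial diffeomorphism equal to the identity near $\Sigma'$, followed by isotopy extension, gives $(B(R),\Sigma')\cong(\R^n,\Sigma')\cong(\R^n,\Sigma)$.

Thus $B_{x,d}$ carries $\Sigma$ whenever $\si\in\si_d+\mathcal A$. Let $t\to\sqrt M$ in (\ref{shift}), and note that the infimum of $M\|P\|^2_{\mathcal F}$ over $\mathcal T_\up$ is $\tau_\up/24$.
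\end{proof}

\begin{proof}[Proof of Theorem \ref{lower2}]
Fix $R'>R$, and let $\Lambda_d$ be a maximal $2R'/\sqrt d$-separated subset of $\R X$. The geodesic balls of radius $2R'/\sqrt d$ about its points cover $\R X$, so
$$|\Lambda_d|\geq(1+o(1))\frac{\sqrt d^n\Vol(\R X)}{2^n\Vol B(R')}.$$
For large $d$, the set $B_{x,d}$ lies in the open geodesic ball of radius $R'/\sqrt d$ about $x$. The sets $B_{x,d}$ with $x\in\Lambda_d$ are then disjoint, and Proposition \ref{prob} gives $\E(N_\Sigma)\geq(\kappa+o(1))|\Lambda_d|$. Let $d\to\infty$ and then $R'\to R$.
\end{proof}

\begin{Remark}
The proportion of these balls which carry $\Sigma$ lies in $[0,1]$ and has mean at least $\kappa+o(1)$. For $0\leq\eta<1$, it is therefore at least $\eta\kappa$ with probability at least $(1-\eta)\kappa+o(1)$. As in \cite{GW}, it follows that $N_\Sigma\geq\eta\,c_\Sigma\Vol(\R X)\sqrt d^n$ with a probability bounded away from zero for large $d$. This is Theorem 2.1.1 there.
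\end{Remark}

\section{Upper estimates for the expected topology}\label{s3}

\subsection{Statement of the result}

Fix a Morse function $p:\R X\to\R$ and an integer $0\leq i\leq n-k$. Let $\nu_i$ be $d^{-n/2}$ times the counting measure of the critical points of index $i$ of $p_{|\rc}$. When $k=n$, every point of $\rc$ is a non-degenerate critical point of index $0$. Empty determinants are equal to $1$ and $S^0$ has its counting measure, so the cases $k=1$ and $k=n$ need no separate treatment.

\begin{Theorem}\label{equi}
For large $d$, the function $p_{|\rc}$ is almost surely Morse, and $\E(\nu_i)$ has a density with respect to the Riemannian measure. As $d\to\infty$, this density converges in $L^1(\R X)$ to the constant
$$\beta_i=\binom{n-1}{k-1}\frac{e_\R(i,n-k-i)}{\Vol_{FS}(\R P^k)}.$$
\end{Theorem}

This contains the equidistribution result of \cite{GW}, Theorem 3.1.3 there.

\begin{proof}[Proof of Theorem \ref{upper}]
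The Morse inequalities give $b_i\leq\sqrt d^n\nu_i(\R X)$ almost surely, with equality if $k=n$. Take expectations and apply Theorem \ref{equi}.
\end{proof}

\subsection{Lagrange multipliers}

We need the Kac--Rice formula (see Chapter 6 of \cite{AW}) in finite dimension only, where its proof takes a few lines. Let $V=\rhdd$. If $Y:V\to\R^m$ is affine and onto, let $\E[\,\cdot\,;Y=0]$ be the conditional expectation given $Y=0$, multiplied by the density of $Y$ at $0$.

\begin{Lemma}\label{KR}
Let $W$ be a Riemannian manifold of dimension $m$. Let $(\si,w)\in V\times W\mapsto F_\si(w)\in\R^m$ be a smooth map which, for each $w$, is affine in $\si$ and onto. Then $0$ is almost surely a regular value of $F_\si$, and for every Borel function $\varphi\geq0$ on $V\times W$,
$$\E\sum_{F_\si(w)=0}\varphi(\si,w)=\int_W\E\big[\varphi(\si,w)\,|\det d_wF_\si|\,;\,F_\si(w)=0\big]\,dw.$$
\end{Lemma}

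\begin{proof}
The statement is local in $W$. We may therefore split $V=V'\oplus V''$ orthogonally so that the linear part of $\si\mapsto F_\si(w)$ restricts to an isomorphism $T_w:V''\to\R^m$. The equation $F_\si(w)=0$ then determines $\si''$ as a smooth function of $(\si',w)$, whose derivative in $w$ is $-T_w^{-1}d_wF_\si$. The resulting map $(\si',w)\in V'\times W\mapsto\si\in V$ has Jacobian $|\det d_wF_\si|/|\det T_w|$. Sard's theorem for this map gives the first claim. The area formula gives the second, because integration over $\{\si:F_\si(w)=0\}$ against the density of $\mu_\R$ times $d\si'/|\det T_w|$ is exactly $\E[\,\cdot\,;F_\si(w)=0]$.
\end{proof}

Take any chart of $\R X\setminus\Crit(p)$, with coordinate $y\in O\subset\R^n$, and any real trivialization of $E\otimes L^d$ over it. The section $\si$ becomes a map $f:O\to\R^k$. Its $2$-jet at $y$ is $(f,A,S)$, where $A$ is the $k\times n$ Jacobian matrix and $S=(S_1,\dots,S_k)$ lists the Hessian matrices of the components. We give the space $J$ of such triples the Euclidean norm whose square is
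\begin{equation}\label{jet}
|f|^2+\Tr AA^*+\tfrac12\sum_j\Tr S_j^2,
\end{equation}
and the associated Lebesgue measure. For $\theta\in\R^k$, put $\theta\cdot S=\sum_j\theta_jS_j$.

Let $u\in\R^n$ and $\theta\in\R^k$ be unit vectors. The matrices $A$ such that $A^*\theta=ru$ with $r>0$ are those which, as maps $\R u\oplus u^\perp\to\R\theta\oplus\theta^\perp$, have the form
\begin{equation}\label{block}
A=\begin{pmatrix}r&0\\ b&B\end{pmatrix}.
\end{equation}
Here $B$ has size $(k-1)\times(n-1)$. We have $\ker A=\ker B$ and, after clearing $b$ by row operations, $\det AA^*=r^2\det BB^*$. For a centred non-degenerate Gaussian density $\gamma$ on $J$ and a symmetric matrix $Q$ of size $n$, define
\begin{equation}\label{I}
I(\gamma,u,Q)=\int r\,\det(BB^*)\,D_i\big((rQ-\theta\cdot S)_{|\ker B}\big)\,\gamma(0,A,S)\;dr\,db\,dB\,dS\,d\theta.
\end{equation}
The integral runs over $\theta\in S^{k-1}$, the matrices (\ref{block}) and all $S$. Symmetric matrices are restricted to subspaces as quadratic forms.

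\begin{Proposition}\label{dens}
Suppose that the $2$-jet of $\si$ is a non-degenerate Gaussian vector at every point of $\R X$. Then $p_{|\rc}$ is almost surely Morse, and $\E(\nu_i)$ gives no mass to $\Crit(p)$. In any chart as above,
$$\sqrt d^n\,\E(\nu_i)=I(\gamma_y,u,Q)\,dy,\qquad u=\frac{\nabla p}{|\nabla p|},\quad Q=\frac{\nabla^2p}{|\nabla p|},$$
where $\gamma_y$ is the density of the $2$-jet at $y$, and $\nabla p$, $\nabla^2p$ are the Euclidean gradient and Hessian at $y$.
\end{Proposition}

\begin{proof}
Almost surely, $\si$ vanishes transversally and $\rc$ avoids the finite set $\Crit(p)$. A zero $y$ of $f$ is then critical for $p_{|\rc}$ if and only if $u=A^*\lambda$ for some $\lambda\in\R^k$, which is unique and non-zero. Write $\lambda=\theta/r$ with $|\theta|=1$ and $r>0$. The critical points in $O$ thus correspond bijectively to the zeros of
$$F_\si:(y,\theta,r)\in O\times S^{k-1}\times(0,\infty)\longmapsto(f,\;A^*\theta-ru)\in\R^k\times\R^n.$$
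By the non-degeneracy of the jets, this map satisfies the hypotheses of Lemma \ref{KR}.

Consider a zero of $F_\si$ at which $A$ is onto. Let $K=\ker A$ and $H=(rQ-\theta\cdot S)_{|K}$. With the constant $c=|\nabla p(y)|/r>0$, the function $p-c\langle\theta,f\rangle$ equals $p$ on $\rc$ and has zero gradient at $y$. Hence the Hessian of $p_{|\rc}$ at $y$ is $cH$.

Since $u=A^*\theta/r$, the differential of $F_\si$ at this zero is
$$(\dot y,\dot\theta,\dot r)\longmapsto\Big(A\dot y,\ (\theta\cdot S-r\,d_yu)\dot y+A^*\big(\dot\theta-\tfrac{\dot r}r\theta\big)\Big).$$
The image of $A^*$ is $K^\perp$, and $d_yu-Q$ takes its values in $\R u\subset K^\perp$. Split the source as $K^\perp\oplus K\oplus(\theta^\perp\times\R)$ and the target as $\R^k\oplus K\oplus K^\perp$. The differential is then block triangular, with diagonal blocks
$$A_{|K^\perp},\qquad-H,\qquad(\dot\theta,\dot r)\mapsto A^*\big(\dot\theta-\tfrac{\dot r}r\theta\big).$$
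Therefore
$$|\det dF_\si|=\sqrt{\det AA^*}\cdot|\det H|\cdot\tfrac1r\sqrt{\det AA^*}=r\det(BB^*)\,|\det H|.$$

The first claim of Lemma \ref{KR} now shows that $p_{|\rc}$ is almost surely Morse. Apply the second claim to the indicator function of the conditions that $y$ lies in a given Borel set, $A$ is onto and $H$ has index $i$. The components of $f$ and $A^*\theta$ are $k+n$ orthonormal coordinates on $J$, and the remaining ones are $(b,B,S)$. So $\E[\,\cdot\,;F_\si=0]$ is integration against $\gamma_y(0,A,S)\,db\,dB\,dS$, and we obtain (\ref{I}).
\end{proof}

\subsection{Computation of the density}

Let $\gamma_\infty$ be the Gaussian density on $J$ with covariance $\frac12\mathrm{Id}$. Under $\gamma_\infty$, the entries of $f$ and $A$ have density $e^{-t^2}/\sqrt\pi$, the $S_j$ are GOE matrices, and all of these are independent.

\begin{Lemma}\label{comp}
The function $I$ is continuous in $u$, $Q$ and the covariance of $\gamma$. When this covariance stays in a compact set of positive definite matrices, $I\leq C(1+\|Q\|)^{n-k}$. Moreover, $I(\gamma_\infty,u,0)=\pi^{-n/2}\beta_i$.
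\end{Lemma}

\begin{proof}
On such a compact set, $\gamma$ is bounded by a fixed multiple of a fixed Gaussian density. The rest of the integrand of (\ref{I}) is at most $(1+\|Q\|)^{n-k}$ times a fixed polynomial in the norm of $(A,S)$. This gives the bound. Continuity follows by dominated convergence, using orthonormal bases of $u^\perp$ which locally depend continuously on $u$.

Now let $\gamma=\gamma_\infty$ and $Q=0$. The coordinates $f=0$ and $A^*\theta=ru$ contribute the factor $\pi^{-(n+k)/2}e^{-r^2}$ to $\gamma_\infty$, and the other factor is the probability density of $(b,B,S)$. As $|\theta|=1$, the matrix $-\theta\cdot S$ is a GOE matrix. By orthogonal invariance, so is its restriction to any fixed subspace. For almost every $B$, the integral over $S$ thus gives $e_\R(i,n-k-i)$, whence
$$I(\gamma_\infty,u,0)=\frac{\Vol(S^{k-1})}{\pi^{(n+k)/2}}\Big(\int_0^\infty re^{-r^2}dr\Big)\,\E(\det BB^*)\;e_\R(i,n-k-i).$$
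By the Cauchy--Binet formula, $\det BB^*$ is the sum of the squares of the $\binom{n-1}{k-1}$ maximal minors of $B$. Each minor is a sum of $(k-1)!$ orthogonal terms of mean square $2^{1-k}$. Since $\Vol(S^{k-1})=2\pi^{k/2}/\Gamma(\frac k2)$ and the integral in $r$ equals $\frac12$,
$$\pi^{n/2}I(\gamma_\infty,u,0)=\binom{n-1}{k-1}\frac{2^{1-k}(k-1)!}{\Gamma(\frac k2)}\,e_\R(i,n-k-i).$$
By Legendre's duplication formula, the fraction is $\Gamma(\frac{k+1}2)/\sqrt\pi=1/\Vol_{FS}(\R P^k)$.
\end{proof}

\subsection{Proof of Theorem \ref{equi}}

Near $x\in\R X$, use the trivialization of \S\ref{resc} and the coordinate $y=\sqrt\pi z=\sqrt{\pi d}\,\psi_x$. Write $f_\si=\sum_\alpha a_\alpha y^\alpha/\sqrt{\alpha!}$ with $a_\alpha\in\R^k$. The components of the $a_\alpha$ with $|\alpha|\leq2$ are orthonormal coordinates for the norm (\ref{jet}) on the $2$-jets at $y=0$. They are also orthonormal as linear forms on $\mathcal F$. Corollary \ref{var}, applied to their linear combinations, shows that the covariance of this jet tends to $\frac12\mathrm{Id}$, uniformly in $x$. For large $d$, the jet therefore has a non-degenerate density $\gamma_{x,d}$ at every $x$. Non-degeneracy does not depend on the chart or the trivialization, so Proposition \ref{dens} applies.

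By Proposition \ref{dens} and Lemma \ref{comp}, the measure $\E(\nu_i)$ has a density which is continuous on $\R X\setminus\Crit(p)$. Its value at such a point $x$ can thus be computed in any chart around $x$. In the chart just chosen, $dy$ is $(\pi d)^{n/2}$ times the Riemannian measure at $x$, so this value is
$$\pi^{n/2}I(\gamma_{x,d},u_x,Q_{x,d}).$$
Here $u_x$ does not depend on $d$, and $\|Q_{x,d}\|\leq C/(\sqrt d\,|d_xp|)$ by the chain rule. By Lemma \ref{comp}, the density tends to $\beta_i$ at $x$, and it is bounded by $C(1+|d_xp|^{-1})^{n-k}$ with $C$ independent of $x$ and $d$. Since $p$ is Morse, $|d_xp|$ is comparable to the distance from $x$ to $\Crit(p)$. As $n-k<n$, this bound is integrable on $\R X$, and dominated convergence ends the proof. \qed

\end{document}
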